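\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\eps}{\varepsilon}

\title{Total curvature and elastic energy of networks\\ of arbitrary topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Fenchel's theorem to networks of curves meeting with equal angles at $N$ triple junctions. In the plane the least total curvature is exactly $\pi+\frac\pi3\lceil\sqrt{6N+9}\,\rceil$, and it is attained by rounded pieces of honeycomb. In $\R^3$ and $\R^4$ the total curvature $K$ satisfies $K(K-2\pi)\ge\sqrt3\,\pi N$, where the constant is optimal and smaller than the planar one. We deduce that the least elastic energy grows like $\sqrt N$ in every dimension, and that minimal Theta--networks are the only minimizers among planar networks of all topologies.
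\end{abstract}

\section{Introduction}

This paper concerns \emph{regular networks}, that is, finite systems of curves in $\R^n$ whose end points meet three at a time with angles of $120$ degrees. The underlying graph is arbitrary and the curves may cross. Denoting by $s$ the arclength and by $k$ the curvature, we consider the total curvature and the penalized elastic energy
\begin{equation}\label{energies}
K(\Gamma):=\int_\Gamma |k|\ds\,,\qquad F(\Gamma):=\int_\Gamma (k^2+1)\ds\ \ge\ 2K(\Gamma)\,.
\end{equation}
The junctions contribute to neither functional. We ask how small $K$ and $F$ can be when the number $N$ of junctions is given, and which topology is selected by the minimization of $F$.

\smallskip

For a closed curve the answer is classical. Fenchel's theorem~\cite{fenchel} gives $K\ge2\pi$, hence $F\geq 4\pi$, and the unit circle is a minimizer.

For networks, the elastic energy has been studied with a fixed graph. Dall'Acqua, Novaga and Pluda~\cite{dnp} proved that $F$ has a minimizer among planar Theta--networks, where three curves join two junctions (see also~\cite{daplu,novplu}). Miura~\cite{miura} extended this result to $\R^n$. Del Nin, Pluda and Pozzetta~\cite{degenerate} computed the relaxation of $F$ for a general graph and showed that minimizers may degenerate. The basic lower bound in this theory is the Gauss--Bonnet estimate of~\cite{dnp}, by which a cycle through $m$ junctions has total curvature at least $2\pi-m\pi/3$. It gives no information for $m\ge6$. Indeed, a piece of honeycomb has no curvature and can be scaled to have arbitrarily small length, whatever the number of its junctions.

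\smallskip

Our first result is that every regular planar network satisfies
\begin{equation}\label{introplane}
K(\Gamma)\ \ge\ \pi+\frac\pi3\left\lceil\sqrt{6N+9}\,\right\rceil ,
\end{equation}
and that equality is attained, by an embedded network, for every possible value of $N$ (Theorem~\ref{thmplane}). Setting $N=0$ one finds Fenchel's constant, and $N=2$ gives the total curvature of the standard double bubble.

Unlike Fenchel's theorem, inequality~\eqref{introplane} is false in space. Our second result is that in $\R^3$ and $\R^4$
\begin{equation}\label{introspace}
K(\Gamma)\ \ge\ \pi+\sqrt{\pi^2+\sqrt3\,\pi N}\,,
\end{equation}
and that the constant $\sqrt3\,\pi$ is optimal (Theorems~\ref{thmspace} and~\ref{thmsharp}). Thus the least total curvature is asymptotic to $2.565\ldots\sqrt N$ in the plane and to $2.332\ldots\sqrt N$ in space. The first constant comes from the isoperimetric problem for hexagons, the second from the one solved by the disc. In dimension $n\ge5$ we obtain a similar inequality, with the constant multiplied by $3/4$.

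These estimates allow us to minimize $F$ without prescribing the graph. The least elastic energy of a network with $N$ junctions is asymptotic to $c_n\sqrt N$, with $4.04<c_n<9.81$ for all $n$ (Theorem~\ref{thmgrowth}). In the plane, $F$ attains its minimum in the class of all regular networks, and the minimizers are exactly the minimal Theta--networks of~\cite{dnp} (Theorem~\ref{thmtheta}).

\medskip

We now outline the proofs and their sources. To obtain~\eqref{introplane} we round the tangent to the nearest of six equally spaced directions, and we attach a half-line wherever the rounded tangent jumps. Averaging over rotations, in the spirit of Milnor~\cite{milnor}, the number of half-lines is $3K/\pi$. We then count junctions by computing the area of a dual polygon. For straight networks this is Maxwell's reciprocal figure~\cite{maxwell}, or the Newton polygon of tropical geometry~\cite{mikhalkin}. The point is that the count survives the rounding. The optimal networks come from the extremal hexagonal animals of Harary and Harborth~\cite{hh}. A related count, for embedded straight networks with a given number of ends, is due to Memarian~\cite{memarian}.

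Inequality~\eqref{introspace} follows from an isoperimetric inequality for weighted graphs (Lemma~\ref{abp}). Its planar case, which already yields a non-optimal bound of order $\sqrt N$, is essentially Serre's estimate of determinantal masses~\cite{serre}. In higher codimension we adapt the Alexandrov--Bakelman--Pucci argument of Cabr\'e~\cite{cabre} and Brendle~\cite{brendle}; see~\cite{hamamuki,gp} for discrete versions and~\cite{bl} for coverings by cylinders. The optimality of~\eqref{introspace} is more delicate. It rests on a property that fails in the plane: a large family of curves can be closed up with a total curvature asymptotic to the norm of the sum of their unit tangents (Proposition~\ref{closing}).

Other notions of total curvature for graphs are studied in~\cite{taniyama,gy}. They charge a positive amount to every triple junction, and so lead to different questions.

\medskip

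The paper is organized as follows. Section~\ref{basic} contains the definitions and a gluing construction. Sections~\ref{plane} and~\ref{space} treat the total curvature in the plane and in space, and Section~\ref{elastic} the elastic energy. In Section~\ref{general} we consider unequal angles. We determine when the energy bounds the number of junctions, and we prove existence of minimal Theta--networks for all angles, a question left open in~\cite{dnp}. A polygonal approximation lemma is postponed to Appendix~\ref{app}.

\section{Notation and preliminary constructions}\label{basic}

By a \emph{curve} we mean a map $\gamma:[0,1]\to\R^n$, $n\geq 2$, of class $H^2$ with nowhere vanishing derivative. We write $\tau=\partial_s\gamma$ and $|k|=|\partial_s\tau|$.

\subsection*{Regular networks}

\begin{defn}
Consider a finite nonempty graph whose vertices have order three, possibly disconnected and with loops or multiple edges. A \emph{regular network} $\Gamma$ assigns a point of $\R^n$ to each vertex, and to each edge a curve joining the corresponding points, so that the three outgoing unit tangents at each vertex sum to zero. The vertices are called \emph{junctions}. Their number $N(\Gamma)$ is necessarily even.

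An \emph{open network} is defined in the same way, but it may also have vertices of order one, called \emph{ends}. The \emph{direction} of an end is the unit tangent there, pointing out of the curve.
\end{defn}

No injectivity is required. The functionals~\eqref{energies} are sums over the curves, and $K$ is invariant under rescaling.

\begin{prob}\label{problem}
For even $N\ge2$, determine
\[
\mathcal K_n(N):=\inf K(\Gamma)\qquad\text{and}\qquad \mathcal F_n(N):=\inf F(\Gamma)\,,
\]
where $\Gamma$ varies among the regular networks in $\R^n$ with $N$ junctions.
\end{prob}

\begin{rem}
The infima are the same if the graph is required to be connected. Given two components, choose in each an edge lying on a cycle. Move one component rigidly until these two curves have an interior point and the tangent there in common, and exchange their second halves. This joins the components and preserves $N$, $K$ and $F$.
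\end{rem}

\subsection*{Gluing of networks}

Two open networks will be used repeatedly.
\begin{itemize}
\item[-] The \emph{honeycomb triangle} $Y_q$. Divide an equilateral triangle into $q^2$ equal equilateral triangles, and join the center of each to the midpoints of its sides. The result consists of segments, has $q^2$ junctions, and has $q$ ends in each of three directions at $120$ degrees.
\item[-] The \emph{cap}. It has one junction, one loop and one end. We fix its shape and call $c_0$ its total curvature. Any end of an open network can be closed by attaching a cap.
\end{itemize}

\begin{lem}\label{gluing}
Let $S_1,\dots,S_m$ be open networks and $x_1,\dots,x_m\in\R^n$. Suppose that some of the ends are matched in pairs. For each pair, formed by an end of $S_i$ with direction $u$ and an end of $S_j$ with direction $v$, let a curve $\gamma$ from $x_i$ to $x_j$ be given, with initial tangent $u$ and final tangent $-v$.

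Then for every $\eps>0$ there is an open network $\Gamma$ with $\sum_iN(S_i)$ junctions, whose ends have the directions of the unmatched ends, such that
\[
K(\Gamma)\le\sum_iK(S_i)+\sum_\gamma K(\gamma)+\eps\,.
\]
If all the $S_i$ consist of segments, we may also require $F(\Gamma)\le\sum_\gamma F(\gamma)+\eps$.
\end{lem}

\begin{proof}
Replace $S_i$ by $x_i+\delta S_i$. If a pair of ends was located at $a\in S_i$ and $b\in S_j$, replace its curve $\gamma$ by $\gamma+\delta(\chi a+(1-\chi)b)$, where $\chi$ is smooth, equal to $1$ near $0$ and equal to $0$ near $1$. The new curve joins the two ends with matching tangents, so the concatenation is of class $H^2$ in arclength. We discard any closed curve without junctions produced in this way. As $\delta\to0$ the new curves converge to the given ones in $H^2$, while $\delta S_i$ has constant total curvature and vanishing length.
\end{proof}

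\begin{lem}\label{limit}
Let $\mu$ be either $\mathcal K_n$ or $\mathcal F_n$. Then, with $N$ ranging over the positive even integers,
\[
\lim_{N\to\infty}\frac{\mu(N)}{\sqrt N}=\inf_N\frac{\mu(N)}{\sqrt N}\,.
\]
\end{lem}

\begin{proof}
Set $\mu(0)=0$. Taking unions we get $\mu(N+N')\le\mu(N)+\mu(N')$. Applying Lemma~\ref{gluing} with a copy of $Y_q$ at each junction of a network and $q$ copies of each curve, we get $\mu(q^2N)\le q\mu(N)$. Since $N/2$ is a sum of four squares, these inequalities give $\mu(N)\le\mu(2)\sqrt{2N}$.

Now fix $N_0$ and write $N=q^2N_0+N'$ with $q=\lfloor\sqrt{N/N_0}\rfloor$. Then $0\le N'\le(2q+1)N_0$, so that $\mu(N)\le q\mu(N_0)+O(\sqrt q)$. Hence $\limsup\mu(N)/\sqrt N\le\mu(N_0)/\sqrt{N_0}$.
\end{proof}

\subsection*{Straight graphs}

A \emph{straight graph} in $\R^n$ consists of finitely many vertices, placed at points that need not be distinct, and of finitely many edges. Each edge is either a segment of positive length joining two vertices, or a half-line issuing from a vertex. Edges may intersect. Lemma~\ref{approx} will reduce our lower bounds to statements about straight graphs.

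\section{Total curvature of planar networks}\label{plane}

We identify $\R^2$ with $\mathbb C$ and call $U$ the set of sixth roots of unity. If the direction of an oriented edge forms an angle smaller than $\pi/6$ with some $d\in U$, we call $d$ the \emph{label} of the edge. Reversing the orientation changes the sign of the label.

\begin{lem}\label{count}
Let $G$ be a straight graph in $\R^2$ in which no two segments join the same pair of vertices. Suppose that
\begin{enumerate}
\item every edge has a label, and the half-lines have directions in $U$;
\item every vertex has order two or three, and its outgoing labels sum to zero.
\end{enumerate}
If $G$ has $V$ vertices of order three and $M$ half-lines, then $6V\le M^2$.
\end{lem}

\begin{proof}
\emph{Step 1: The dual polygons.}
The assumptions are preserved if we move the vertices slightly and translate the half-lines with them. Two edges issuing from the same vertex have different labels, so they meet only at that vertex. We may therefore assume that the vertices are distinct, that no edge passes through a vertex, and that all other intersections are transversal crossings of exactly two edges. We call \emph{nodes} the vertices and the crossings.

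At every node the outgoing labels sum to zero. Consequently the signed sum of the labels of the edges crossed by a generic closed path is invariant under homotopy, and hence it vanishes. So there is a locally constant map $\Phi:\R^2\setminus G\to\R^2$ such that, across an oriented edge with label $d$,
\[
\Phi_{\rm left}-\Phi_{\rm right}=d\,.
\]
Going counterclockwise along a small circle around a node $x$, we meet values $\Phi_1,\dots,\Phi_r$ and then $\Phi_{r+1}=\Phi_1$. They are the vertices of a closed polygon whose sides are the outgoing labels at $x$. Its signed area is
\[
a(x):=\frac12\sum_{j=1}^r\det(\Phi_j,\Phi_{j+1})\,.
\]
Define $a(\infty)$ in the same way, using a very large circle. A piece of edge between two consecutive nodes gives opposite contributions at these nodes. An unbounded piece gives the same contribution at its node and at infinity. Thus
\begin{equation}\label{areas}
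\sum_{x\ \rm node}a(x)=a(\infty)\,.
\end{equation}

\emph{Step 2: Estimate of the areas.}
At a vertex of order two $a(x)=0$.

At a vertex of order three the labels are $d$, $e^{2\pi i/3}d$ and $e^{4\pi i/3}d$. The edges lie in disjoint sectors around their labels, so they occur in the same cyclic order. The polygon is then a positively oriented unit equilateral triangle, and $a(x)=\sqrt3/4$.

At a crossing the outgoing directions are, in counterclockwise order, $\tau,\tau',-\tau,-\tau'$, with labels $d,d',-d,-d'$. The angle from $\tau$ to $\tau'$ lies in $(0,\pi)$. The angle from $d$ to $d'$ differs from it by less than $\pi/3$ and is a multiple of $\pi/3$, so it lies in $[0,\pi]$. Hence $a(x)=\det(d,d')\ge0$.

Finally, a large circle meets the half-lines in the cyclic order of their directions. The polygon at infinity is therefore convex, possibly degenerate, with at most six sides and with perimeter $M$. Its area does not exceed that of the regular hexagon with the same perimeter. From~\eqref{areas} we conclude that
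\[
\frac{\sqrt3}4\,V\le a(\infty)\le\frac{\sqrt3}{4}\cdot\frac{M^2}6\,.\qedhere
\]
\end{proof}

\begin{thm}\label{thmplane}
For every even $N\ge2$,
\[
\mathcal K_2(N)=\pi+\frac\pi3\left\lceil\sqrt{6N+9}\,\right\rceil .
\]
The infimum is attained by a connected embedded network.
\end{thm}

\begin{proof}
\emph{Step 1: Lower bound.}
Let $\Gamma$ be a regular planar network with $N$ junctions and let $0<\eps<\pi/3$. Let $P$ be the polygonal network given by Lemma~\ref{approx}. Its corners have turning angles $\varphi_j<\eps$, with $\sum_j\varphi_j\le K(\Gamma)+\eps$.

For all but finitely many $\theta\in[0,\pi/3)$, every segment of the rotated network $e^{i\theta}P$ has a label. At a junction the outgoing directions differ by rotations of $2\pi/3$. The same is then true of the labels, which sum to zero.

At the $j$-th corner orient the two segments consistently, and call $d,d'$ their labels, so that the outgoing labels are $-d$ and $d'$. We have $d\neq d'$ for a set of $\theta$ of measure exactly $\varphi_j$. Hence the number $M(\theta)$ of corners with $d\ne d'$ satisfies
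\begin{equation}\label{average}
\int_0^{\pi/3}M(\theta)\,\mathrm d\theta=\sum_j\varphi_j\le K(\Gamma)+\eps\,.
\end{equation}
If $d\neq d'$, then $d$ and $d'$ are adjacent in $U$, so $d-d'\in U$. At each such corner we attach a half-line with direction $d-d'$. We obtain a straight graph as in Lemma~\ref{count}, with $M(\theta)$ half-lines and $N+M(\theta)$ vertices of order three. Therefore
\[
6\big(N+M(\theta)\big)\le M(\theta)^2\,.
\]
Since $N>0$ and $M(\theta)$ is a nonnegative integer, it follows that $M(\theta)\ge3+\lceil\sqrt{6N+9}\,\rceil$. We insert this in~\eqref{average} and let $\eps\to0$.

\emph{Step 2: Optimal networks.}
Put $h=N/2+1$, so that $12h-3=6N+9$. By~\cite{hh}, the union of $h$ cells of the regular hexagonal tiling, chosen along a spiral, is a topological disc whose boundary has $2\lceil\sqrt{12h-3}\,\rceil$ sides. Consider the graph formed by the sides of these cells. By Euler's formula it has $2h-2=N$ vertices of order three.

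Let $M$ be the number of its vertices of order two. These are the convex corners of the disc. As the boundary turns by $\pm\pi/3$ at each corner, there are $M-6$ concave corners. Thus $2M-6=2\lceil\sqrt{6N+9}\,\rceil$. Rounding each convex corner with a small circular arc, we get an embedded regular network with $K=M\pi/3$, which is the required value.
\end{proof}

\section{Total curvature of networks in space}\label{space}

\subsection{The lower bound}

A \emph{balanced graph} is a straight graph with vertices of order three and weights $w_e>0$ on the edges, such that at each vertex $v$ the outgoing unit directions $\tau_e$ span a plane $\Pi_v$ and satisfy $\sum_{e\ni v}w_e\tau_e=0$. We denote by $A_v$ the area of the triangle with sides $w_e\tau_e$.

\begin{lem}\label{abp}
For a balanced graph in $\R^n$, let $A=\sum_vA_v$ and let $W$ be the total weight of the half-lines. Then $W^2\ge4\pi A$ if $n\le4$, and $W^2\ge3\pi A$ for every $n$.
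\end{lem}

\begin{proof}
\emph{Step 1: The case $n\le4$.}
We may suppose that $n=4$ and, arguing on each component, that the graph is connected. Put $t=W/(2A)$. We look for a continuous function $u$ on the abstract graph, affine on each edge, with slope $1$ on the half-lines, and such that
\begin{equation}\label{neumann}
\sum_{e\ni v}w_e\,\partial_eu(v)=2tA_v\qquad\text{at every vertex }v\,,
\end{equation}
where $\partial_eu(v)$ is the outgoing slope. This is a linear system for the values $u(v)$. Its matrix is a weighted Laplacian of a connected graph, whose range consists of the vectors with zero sum. It is solvable because $\sum_v2tA_v=W$.

Let $\xi\in\R^4$ with $|\xi|<1$. The function $u(x)-\langle\xi,x\rangle$ is affine on the edges and increasing on the half-lines, so it attains its minimum at a vertex $v$. The orthogonal projection of $\xi$ onto $\Pi_v$ then belongs to
\[
T_v:=\{\eta\in\Pi_v:\ \langle\eta,\tau_e\rangle\le\partial_eu(v)\ \text{ for all }e\ni v\}\,.
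\]
Hence the finitely many closed cylinders $T_v\times\Pi_v^\perp$ cover the open unit ball, and so also $\Sph^3$.

If $T_v$ has positive area, it is a triangle with outer normals $\tau_e$. Its sides then have lengths $\lambda w_e$ for some $\lambda>0$. Computing its area in two ways and using~\eqref{neumann}, we find
\[
\lambda^2A_v=|T_v|=\frac12\sum_{e\ni v}\lambda w_e\,\partial_eu(v)=\lambda tA_v\,,
\]
that is, $\lambda=t$. In every case $|T_v|\le t^2A_v$.

In the coordinates $(re^{i\alpha},\sqrt{1-r^2}\,e^{i\beta})$ the volume element of $\Sph^3$ is $r\,\mathrm dr\,\mathrm d\alpha\,\mathrm d\beta$. Thus the uniform probability measure on $\Sph^3$ projects to the uniform probability measure on the unit disc of any plane. The covering property gives
\[
1\le\sum_v\frac{|T_v|}\pi\le\frac{t^2A}{\pi}=\frac{W^2}{4\pi A}\,.
\]

\emph{Step 2: Arbitrary $n$.}
Let $Z$ be a $4\times n$ matrix with independent standard Gaussian entries. Almost surely the image of the graph under $Z$, with weights $w_e|Z\tau_e|$, is a balanced graph in $\R^4$. Call $A_Z$ and $W_Z$ the corresponding quantities. Since $\mathbb E|Z\tau_e|^2=4$, the Cauchy--Schwarz inequality gives $\mathbb E\,W_Z^2\le4W^2$.

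The area $A_v$ gets multiplied by the area of the parallelogram spanned by two independent standard Gaussian vectors of $\R^4$. Writing this area as base times height, its mean is
\[
\frac{\sqrt2\,\Gamma(5/2)}{\Gamma(2)}\cdot\frac{\sqrt2\,\Gamma(2)}{\Gamma(3/2)}=3\,,
\]
where $\Gamma$ denotes Euler's function. So $\mathbb E\,A_Z=3A$, and Step 1 yields $12\pi A\le4W^2$.
\end{proof}

\begin{thm}\label{thmspace}
Let $\Gamma$ be a regular network in $\R^n$ with $N$ junctions and total curvature $K$. Then
\[
K(K-2\pi)\ge\sqrt3\,\pi N\quad\text{if }n\le4\,,\qquad\quad
K\Big(K-\frac{3\pi}2\Big)\ge\frac34\sqrt3\,\pi N\quad\text{for every }n\,.
\]
\end{thm}

\begin{proof}
Let $0<\eps<1$. Take the polygonal network of Lemma~\ref{approx}, suppress the corners with $\varphi_j=0$, and put $\Theta=\sum_j\varphi_j$. Give weight one to all segments. At a corner with outgoing directions $\tau,\tau'$ attach a half-line pointing along $-(\tau+\tau')$, with weight $|\tau+\tau'|=2\sin(\varphi_j/2)$.

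The result is a balanced graph with $W\le\Theta$. We have $A_v=\sqrt3/4$ at the junctions and $A_v=\frac12\sin\varphi_j\ge\frac12(1-\eps)\varphi_j$ at the corners. With $C=4\pi$ or $C=3\pi$ respectively, Lemma~\ref{abp} gives
\[
\Theta\Big(\Theta-(1-\eps)\frac C2\Big)\ge\frac{\sqrt3}4\,CN\,.
\]
As a function of $\Theta\ge0$, the left-hand side is increasing where it is positive. We may thus replace $\Theta$ by $K+\eps$ and let $\eps\to0$.
\end{proof}

\subsection{Networks with prescribed ends}

The proof of Theorem~\ref{thmplane} used a nonlinear odd function of the tangent, the label, which preserves the junction condition. The next lemma shows that in space the junction condition is much more rigid.

\begin{lem}\label{linear}
Let $f:\Sph^2\to\R$ be continuous and odd. Suppose that $f(u_1)+f(u_2)+f(u_3)=0$ whenever $u_1+u_2+u_3=0$. Then $f$ is the restriction of a linear function.
\end{lem}

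\begin{proof}
The functions with these properties form a closed rotation invariant subspace $E$ of $C(\Sph^2)$. The projection onto the spherical harmonics of degree $\ell$ is a weighted average of rotations, so it maps $E$ into $E$. By irreducibility, $E$ contains either all harmonics of degree $\ell$ or only the zero one.

Even degrees are excluded by oddness. For odd $\ell\ge3$, the polynomial
\[
(x^2+y^2)^{(\ell-3)/2}\,\mathrm{Re}\,(x+iy)^3
\]
extends to a homogeneous harmonic polynomial of degree $\ell$ on $\R^3$. It equals $1$ at the three cube roots of unity on the equator, so it does not belong to $E$. Only $\ell=1$ remains.
\end{proof}

For an open network, the integral of $\partial_s\tau$ equals the sum of the directions of the ends. The total curvature is therefore at least the norm of this sum. We show that in $\R^3$ this bound is asymptotically exact.

\begin{prop}\label{closing}
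Let $u_1,\dots,u_m\in\Sph^2$ and $w_1,\dots,w_m>0$. For $q\in\mathbb N$, let $\sigma(q)$ be the infimum of $K$ among the open networks in $\R^3$ whose ends consist of $\lfloor qw_i\rfloor$ ends with direction $u_i$, $i=1,\dots,m$. Then
\[
\lim_{q\to\infty}\frac{\sigma(q)}q=\rho:=\Big|\sum_{i=1}^mw_iu_i\Big|\,.
\]
\end{prop}

\begin{proof}
By the preceding observation we only have to bound the upper limit.

\emph{Step 1: A formal decomposition.}
Let $X$ be the real vector space generated by symbols $[u]$, $u\in\Sph^2$, with the relations $[-u]=-[u]$. For an open network $S$, let $\partial S\in X$ be the sum of the symbols of the directions of its ends. We call \emph{elementary} the following open networks:
\begin{itemize}
\item[-] the copies of $Y_1$, for which $\partial S=[a]+[b]+[c]$ with $a+b+c=0$, and $K(S)=0$;
\item[-] the circular arcs turning by at most $\pi$, for which $\partial S=[b]-[a]$ and $K(S)=\mathrm{dist}_{\Sph^2}(a,b)$, where $a$ and $b$ are the initial and final tangents.
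\end{itemize}
The corresponding elements $\partial S$ form a symmetric subset of $X$. They span $X$, because a semicircle gives $2[b]$. Hence
\[
p(x):=\inf\Big\{\sum_jt_jK(S_j):\ x=\sum_jt_j\,\partial S_j,\ \ t_j\ge0,\ \ S_j\text{ elementary}\Big\},
\]
where the sums are finite, is a seminorm on $X$.

Let $x=\sum_iw_i[u_i]$. By the Hahn--Banach theorem there is a linear functional $\Lambda$ with $|\Lambda|\le p$ and $\Lambda(x)=p(x)$. The function $f(u)=\Lambda([u])$ is $1$--Lipschitz on $\Sph^2$ and satisfies the assumptions of Lemma~\ref{linear}. So $f(u)=\langle\xi,u\rangle$ with $|\xi|\le1$, and it follows that $p(x)\le\rho$. Given $\eps>0$, we can thus fix a decomposition
\begin{equation}\label{decomp}
\sum_iw_i[u_i]=\sum_jt_j\,\partial S_j\,,\qquad\sum_jt_jK(S_j)\le\rho+\eps\,.
\end{equation}

\emph{Step 2: A block with additional opposite ends.}
For a positive integer $b$, take the union of $\lfloor bt_j\rfloor$ copies of each $S_j$. By~\eqref{decomp}, the difference
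\[
\sum_i\lfloor bw_i\rfloor[u_i]-\sum_j\lfloor bt_j\rfloor\,\partial S_j
\]
is an integer combination of a fixed finite set of symbols, with coefficients bounded independently of $b$. Adding at most $C$ caps as new components, with $C$ independent of $b$, we get an open network $B$ such that
\[
\partial B=\sum_i\lfloor bw_i\rfloor[u_i]\,,\qquad K(B)\le b(\rho+\eps)+Cc_0\,.
\]
Adding segments as new components changes neither $\partial B$ nor $K(B)$. After doing so, we can mark $\lfloor bw_i\rfloor$ ends with direction $u_i$ for every $i$, leaving some ends unmarked. The symbols of the unmarked ends sum to zero in $X$. Their directions can therefore be listed as $z_1,-z_1,\dots,z_r,-z_r$, with $r\ge1$.

\emph{Step 3: Elimination of the unmarked ends.}
Given a large $q$, let $h$ be the largest integer with $bh^r\le q$. Then $bh^r/q\to1$ as $q\to\infty$. For each $\nu\in\{1,\dots,h\}^r$ take a copy $B_\nu$ of $B$ and the point $x_\nu=\sum_l\nu_lz_l$. If $\nu_l<h$, match the end $z_l$ of $B_\nu$ with the end $-z_l$ of $B_{\nu+e_l}$. The segment from $x_\nu$ to $x_{\nu+e_l}$ has the tangents required in Lemma~\ref{gluing}, and has no curvature.

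We apply that lemma with error $1$, and we close with caps the $2rh^{r-1}$ unmarked ends which are left. The remaining ends are the marked ones, $h^r\lfloor bw_i\rfloor$ for each $i$. We add as new components
\[
0\le\lfloor qw_i\rfloor-h^r\lfloor bw_i\rfloor\le \frac qb+o(q)
\]
caps whose end has direction $u_i$. The resulting network is admissible, so
\[
\sigma(q)\le h^rK(B)+1+2rh^{r-1}c_0+mc_0\frac qb+o(q)\le q\Big(\rho+\eps+\frac{(C+m)c_0}b\Big)+o(q)\,.
\]
We let $q\to\infty$, then $b\to\infty$, and finally $\eps\to0$.
\end{proof}

\subsection{Optimality of the constant}

\begin{thm}\label{thmsharp}
For $n=3$ and $n=4$,
\[
\lim_{N\to\infty}\frac{\mathcal K_n(N)^2}{N}=\sqrt3\,\pi\,.
\]
For $n\ge5$ the limit exists and lies in $[\frac34\sqrt3\,\pi,\sqrt3\,\pi]$. In particular $\mathcal K_3(N)<\mathcal K_2(N)$ for all large $N$.
\end{thm}

\begin{proof}
By Lemma~\ref{limit} and Theorem~\ref{thmspace}, it is enough to show that the infimum of $K^2/N$ over all regular networks in $\R^3$ is at most $\sqrt3\,\pi$. The last assertion then follows from Theorem~\ref{thmplane}, since $\sqrt3\,\pi<2\pi^2/3$.

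For large $R$, let $\mathcal P$ be the set of points of the unit triangular lattice in the closed disc $D_R\subset\R^2\subset\R^3$. Consider the planar Voronoi diagram of $\mathcal P$, and give the weight $w_e=|a-a'|$ to the edge $e$ separating the cells of $a,a'\in\mathcal P$. At a vertex $v$ of the diagram, the outgoing directions $\tau_e$ are the outer normals of the dual Delaunay polygon, and the weights are its side lengths. Hence $\sum_{e\ni v}w_e\tau_e=0$. The total weight of the unbounded edges is the perimeter of the convex hull of $\mathcal P$, which is at most $2\pi R$. Therefore
\begin{equation}\label{defect}
\sum_v\rho_v\le2\pi R\,,\qquad\text{where}\quad\rho_v:=\Big|\sum_{e\ni v,\ e\text{ bounded}}w_e\tau_e\Big|\,.
\end{equation}

The center of a unit lattice triangle contained in $D_{R-1}$ is a vertex with three bounded edges of weight one, at $120$ degrees. We call such vertices \emph{inner}. The corresponding triangles cover $D_{R-2}$, so there are at least $4\pi(R-2)^2/\sqrt3$ of them.

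Now delete the unbounded edges and take $\lfloor qw_e\rfloor$ copies of each bounded edge $e$. At each inner vertex we place a copy of $Y_q$. At every other vertex $v$ we place an open network with $\lfloor qw_e\rfloor$ ends of direction $\tau_e$ for each bounded $e\ni v$. By Proposition~\ref{closing} it can be chosen with total curvature $q\rho_v+o(q)$. Lemma~\ref{gluing} and~\eqref{defect} give regular networks $\Gamma_q$ in $\R^3$ with
\[
K(\Gamma_q)\le2\pi Rq+o(q)\,,\qquad N(\Gamma_q)\ge\frac{4\pi}{\sqrt3}(R-2)^2q^2\,.
\]
Thus $\limsup_qK(\Gamma_q)^2/N(\Gamma_q)\le\sqrt3\,\pi R^2/(R-2)^2$, and we let $R\to\infty$.
\end{proof}

\section{Minimizers of the elastic energy}\label{elastic}

We now turn to the second quantity in Problem~\ref{problem}. Recall that if a network has length $L$ and $\int k^2\ds=E$, then its optimal rescaling has energy $F=2\sqrt{EL}$.

\begin{thm}\label{thmgrowth}
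For every $n\ge2$ the limit $c_n=\lim_{N\to\infty}\mathcal F_n(N)/\sqrt N$ exists, and
\[
F(\Gamma)\ge c_n\sqrt{N(\Gamma)}
\]
for all regular networks in $\R^n$. Moreover $4.04<c_n<9.81$ for every $n$, with $c_2>5.13$ and $c_3,c_4>4.66$. In particular, only finitely many graphs occur below any energy level.
\end{thm}

\begin{proof}
The first assertion is Lemma~\ref{limit}. Since $F\ge2K$, Theorems~\ref{thmplane} and~\ref{thmspace} give $c_2^2\ge8\pi^2/3$, then $c_n^2\ge4\sqrt3\,\pi$ for $n\le4$, and $c_n^2\ge3\sqrt3\,\pi$ for all $n$.

For the upper bound, take a regular hexagon centered at the origin with side less than one, and join its vertices radially to the unit circle. Connect consecutive tips by circular arcs of opening $2\pi/3$, bulging outwards. This is a regular network with $12$ junctions. Its segments have total length $6$ and its arcs have radius $1/\sqrt3$. Hence $L=6+4\pi/\sqrt3$ and $E=4\sqrt3\,\pi$, and $c_n\le2\sqrt{EL/12}<9.81$.
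\end{proof}

\begin{thm}\label{thmtheta}
The functional $F$ attains its minimum in the class of all regular planar networks. The minimizers are exactly the minimizers among Theta--networks. Every network with a different graph has energy at least $6\pi>18.84$, while the minimum is less than $18.41$.
\end{thm}

\begin{proof}
If $N\ge4$, Theorem~\ref{thmplane} gives $K\ge3\pi$. If $N=2$ and the network is not a Theta--network, it contains two loops. By~\cite[Theorem A.1]{dnp}, a closed piecewise $H^2$ planar curve with external angles $\theta_i\in[0,\pi]$ satisfies
\begin{equation}\label{gb}
\int|k|\ds\ge2\pi-\sum_i\theta_i\,.
\end{equation}
Each loop has one external angle, equal to $\pi/3$, so $K\ge10\pi/3$. In both cases $F\ge6\pi$.

On the other hand, $F$ has a minimizer among planar Theta--networks~\cite[Theorem 4.10]{dnp}. Its energy is at most that of the optimally rescaled standard double bubble, which equals $\frac23\sqrt{8\pi(8\pi+3\sqrt3)}<18.41$.
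\end{proof}

We have not determined the exact value of $c_n$, and we do not know whether the constant $\sqrt3\,\pi$ remains valid for $n\ge5$.

\section{Generalized networks}\label{general}

Fix $0<\alpha_1\le\alpha_2\le\alpha_3$ with $\alpha_1+\alpha_2+\alpha_3=2\pi$. An \emph{$(\alpha_1,\alpha_2,\alpha_3)$--network} is a planar network with curves of three types, one of each type at every junction. We require the angle $\alpha_1$ between types $1$ and $2$, the angle $\alpha_2$ between types $2$ and $3$, and the angle $\alpha_3$ between types $3$ and $1$, in either orientation. For $N=2$ these are the generalized Theta--networks of~\cite[Section 5]{dnp}. Lemmas~\ref{gluing} and~\ref{approx} do not depend on the values of the angles, so they apply here too.

\paragraph{Bound on the number of junctions.}

\begin{prop}
If $\alpha_3<\pi$, every $(\alpha_1,\alpha_2,\alpha_3)$--network satisfies
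\[
K^2\ge2\pi N\sin\alpha_1\sin\alpha_2\sin\alpha_3\,.
\]
If $\alpha_3\ge\pi$, there are such networks with $F\le8\pi+1$ and arbitrarily many junctions.
\end{prop}

\begin{proof}
If $\alpha_3<\pi$, give the weights $\sin\alpha_2$, $\sin\alpha_3$, $\sin\alpha_1$ to the curves of types $1,2,3$. Each junction is balanced, with $A_v=\frac12\sin\alpha_1\sin\alpha_2\sin\alpha_3$. We balance the corners of a polygonal approximation as in the proof of Theorem~\ref{thmspace}. As the weights are at most one, $W\le K+\eps$, and Lemma~\ref{abp} gives the claim.

If $\alpha_3>\pi$, the directions at a junction satisfy $\tau_2=a\tau_1+b\tau_3$ with $a,b>0$. Put $g=a\tau_1-b\tau_3$, so that $\tau_2+g=2a\tau_1$ and $\tau_2-g=2b\tau_3$. For $j\in\mathbb Z$ join the point $jg$ to the points $\tau_2+(j+1)g$, $\tau_2+jg$ and $\tau_2+(j-1)g$ by segments of types $1$, $2$ and $3$.

If $\alpha_3=\pi$, take the lines $y=0$ and $y=1$, and for a large $D$ join $(jD,0)$ to $(jD+(-1)^j\cot\alpha_1,1)$ by a segment of type $2$. Along each line the types $1$ and $3$ alternate.

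In both cases we have an infinite strip of segments with the required angles. Keeping the junctions with $1\le j\le2J$, we get an open network with $4J$ junctions and four ends. The ends form two pairs, each with equal types and opposite directions. We close each pair with a unit circle, of energy $4\pi$, by Lemma~\ref{gluing}.
\end{proof}

\paragraph{Existence of minimal Theta--networks.}
The following statement is proved in~\cite{daplu} for $\alpha_2\le3\pi/4$. We use the scheme of~\cite{dnp}. The only new ingredient is a competitor whose middle curve is allowed to bend.

\begin{prop}
For all angles, $F$ has a minimizer among generalized $(\alpha_1,\alpha_2,\alpha_3)$ Theta--networks.
\end{prop}

\begin{proof}
Let $\beta=\max\{0,\alpha_2-2\pi/3\}$, and put $\varphi_1=\alpha_1+\beta$, $\varphi_2=\beta$ and $\varphi_3=\alpha_2-\beta$. Join $(-1,0)$ to $(1,0)$ by the circular arcs, or segments, with initial angles $\varphi_1$, $\varphi_2$ and $-\varphi_3$. This network is admissible. Since $\alpha_1\le2\pi/3$ and $\alpha_1+2\alpha_2\le2\pi$, we have
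\[
\varphi_1+\varphi_2\le\frac{2\pi}3\,,\qquad\varphi_2\le\frac\pi3\,,\qquad\varphi_3\le\frac{2\pi}3\,.
\]
The function $\varphi/\sin\varphi$, equal to $1$ at $0$, is increasing on $[0,\pi)$. Hence
\[
E=\sum_i2\varphi_i\sin\varphi_i\le\frac{8\pi}3\,,\qquad L=\sum_i\frac{2\varphi_i}{\sin\varphi_i}\le\frac{20\pi}{3\sqrt3}\,,
\]
and $\inf F\le2\sqrt{EL}<20.2$.

Take a minimizing sequence, parametrized with constant speed and with a junction at the origin. It is bounded in $H^2$, so a subsequence converges weakly in $H^2$ and strongly in $C^1$. The energy is lower semicontinuous on each curve whose length does not vanish.

By~\eqref{gb}, any two of the curves have together total curvature at least $2\pi-2\max_i|\pi-\alpha_i|>0$. By H\"older's inequality their lengths cannot both vanish. If exactly one length vanishes, the other two curves converge to curves with coinciding end points. Any such curve has energy greater than $10.6$ by~\cite[Proposition 4.8 and Lemma 4.9]{dnp}, which contradicts $\inf F<20.2$. Thus no length vanishes, the angles pass to the limit, and the limit is a minimizer.
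\end{proof}

\appendix

\section{Polygonal approximation}\label{app}

\begin{lem}\label{approx}
Let $\Gamma$ be a network in $\R^n$ and $\eps>0$. Each curve can be replaced by a polygonal line with at least three segments, having the same end points and the same unit tangents there, so that the turning angles $\varphi_j$ at all the corners satisfy
\[
0\le\varphi_j<\eps\,,\qquad\sum_j\varphi_j\le K(\Gamma)+\eps\,.
\]
\end{lem}

\begin{proof}
It is enough to treat one curve $\gamma$, parametrized by arclength on $[0,\ell]$. Extend $\tau=\gamma'$ continuously by constants to $\R$. For $h=\ell/m$ set
\[
v_j=\frac1h\int_{jh}^{(j+1)h}\tau\ds\,,\qquad j=-1,\dots,m\,.
\]
Then $v_{-1}=\tau(0)$, $v_m=\tau(\ell)$, and $hv_0,\dots,hv_{m-1}$ are the sides of a polygonal line inscribed in $\gamma$. Moreover
\[
\sum_{j=-1}^{m-1}|v_{j+1}-v_j|\le\frac1h\int_\R|\tau(s+h)-\tau(s)|\ds\le\int_\gamma|k|\ds\,.
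\]
Let $\psi_j$ be the angle between $v_j$ and $v_{j+1}$. Since $\tau$ is uniformly continuous, $|v_j|\to1$ and $\psi_j\to0$ uniformly in $j$ as $m\to\infty$. From
\[
|v_{j+1}-v_j|\ge2\sqrt{|v_j||v_{j+1}|}\,\sin(\psi_j/2)
\]
we get $\sum_j\psi_j\le(1+o(1))K(\gamma)$.

Fix $m$ large. Insert the new vertex $\gamma(0)+\delta\tau(0)$ after the first vertex, and $\gamma(\ell)-\delta\tau(\ell)$ before the last one. The new polygonal line has the required tangents, and its turning angles tend to the $\psi_j$ as $\delta\to0$.
\end{proof}

\end{document}
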